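\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\w}{\omega}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Iterated functions and chains of proper subgroups]{Iterated functions and chains of proper subgroups of a topological group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E17, 54H11; Secondary: 54D20.}
\keywords{$Q$-point, cofinality of an ultrapower, $\w$-bounded group, balanced monoid, Menger property.}

\begin{document}

\begin{abstract}
Let $\LL$ be an ultrafilter coherent to no $Q$-point. Banakh, Repov\v{s} and Zdomskyy showed that an $\w$-bounded topological group with a non-Menger finite power is covered by a chain of $\mathfrak b(\LL)$ proper subgroups which absorbs all $\sigma$-bounded sets. They proved a similar theorem for first countable balanced monoids. We derive both theorems directly from the definitions, by means of an elementary lemma on iterates of monotone functions. First countability turns out to be unnecessary.
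\end{abstract}

\maketitle

\section{Introduction}

Macpherson and Neumann \cite{MN90} showed that no countable chain of proper subgroups covers the group $\Sym(\w)$ of permutations of $\w$. The least length of a covering chain is denoted by $\cf(\Sym(\w))$. Thomas \cite{To98} studied a variant $\cf^\ast(\Sym(\w))$, in which all permutations of any given rate of growth must lie in a single member of the chain, and he bounded it by $\cf(\mathfrak d)$. Banakh, Repov\v{s} and Zdomskyy \cite{BRZ11} sharpened this bound and extended it to a large class of topological groups and monoids. The purpose of this note is to give a short, self-contained proof of their results.

We begin with the terminology. Let $X$ be a topological monoid. The letters $U,V,W$ will stand for open neighborhoods of its unit $1$. A set $H\subset X$ is \emph{totally bounded} if for each $U$ we have $H\subset FU\cap UF$ for some finite $F\subset X$. Countable unions of such sets are called \emph{$\sigma$-bounded}. We say that a chain \emph{absorbs} $H$ if one of its members contains $H$.

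\begin{definition}[\cite{BRZ11}]
For a topological monoid $X$, let $\cf^\ast_m(X)$ be the least length of an increasing chain of proper submonoids which covers $X$ and absorbs every $\sigma$-bounded subset of $X$. For a topological group, $\cf^\ast_g(X)$ is defined in the same way with subgroups.
\end{definition}

Let $B_L$ be the set of those $x\in X$ such that for each $U$ there is $V$ with $Vx\subset xU$. Define $B_R$ likewise by the inclusion $xV\subset Ux$. The monoid $X$ is called:
\begin{itemize}
\item \emph{balanced}, if $X=B_LU=UB_R$ for each $U$;
\item \emph{$\w$-bounded}, if for each $U$ there is a countable $C\subset X$ with $X=CU=UC$;
\item \emph{Menger}, if for each sequence $\la W_n:n\in\w\ra$ there are finite sets $F_n\subset X$ with $X=\bigcup_{n}(F_nW_n\cap W_nF_n)$.
\end{itemize}
The definition of $\w$-boundedness printed in \cite{BRZ11} mentions only $X=CU$, but the proof given there uses both equalities. For groups the two versions are equivalent. For monoids the two-sided version is indispensable, even under first countability, see Proposition~\ref{example}.

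All ultrafilters are non-principal ultrafilters on $\w$. Two of them are \emph{coherent} \cite{Bl86} if they have the same image under some monotone surjection $\w\to\w$. An ultrafilter $\LL$ is a \emph{$Q$-point} if each monotone surjection is injective on some member of $\LL$. For $f,g\in\w^\w$ we write $f\le_\LL g$ if $\{n:f(n)\le g(n)\}\in\LL$. The cofinality of this linear preorder is denoted by $\mathfrak b(\LL)$.

Here are the results to be proved. They are Theorems~1.2 and 1.3 and Corollary~1.5 of \cite{BRZ11}, except that in the first of them we do not assume $X$ to be first countable.

\begin{theorem}\label{monoid}
Suppose that an ultrafilter $\LL$ is coherent to no $Q$-point. If $X$ is an $\w$-bounded balanced topological monoid with a non-Menger finite power, then $\cf^\ast_m(X)\le\mathfrak b(\LL)$.
\end{theorem}

\begin{theorem}\label{group}
For the same $\LL$, if $G$ is an $\w$-bounded topological group with a non-Menger finite power, then $\cf^\ast_g(G)\le\mathfrak b(\LL)$.
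\end{theorem}

\begin{corollary}\label{analytic}
For the same $\LL$, every analytic topological group $G$ which is not $\sigma$-bounded, for instance $\Sym(\w)$, satisfies $\cf^\ast_g(G)\le\mathfrak b(\LL)$.
\end{corollary}

The assumption on $\LL$ cannot be dropped: Mildenberger and Shelah \cite{MS21} proved that consistently $\mathfrak b(\LL)<\cf(\Sym(\w))$ for some ultrafilter $\LL$.

The only earlier proof known to us is the one in \cite{BRZ11}. Its main ingredient is a theorem of \cite{BRZ10} saying that the so-called $[\LL]$-Menger property passes from a generating set to the whole monoid. That theorem rests on the theory of semi-direct products of multicovered spaces and on results about semifilters from \cite{BZ}. The proof also needs a second scale, coinitial among the monotone surjections, and the theorem that it has length $\mathfrak b(\LL)$ \cite{Ca89,LZ98}. For groups it uses, in addition, Guran's embedding theorem \cite{Gu81}.

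None of these results is used below. We assign to each monotone function $f$ a set $K_f\subset X$ of elements ``of growth at most $f$'', in such a way that multiplying elements amounts to iterating $f$ (Lemma~\ref{growth}). A pigeonhole argument shows that all iterates of the members of a $\le_\LL$-bounded family have a common $\le_\LL$-bound (Lemma~\ref{iterates}). Theorem~\ref{monoid} follows at once. The passage to groups shows that $\cf^\ast_m(G)=\cf^\ast_g(G)$ whenever either cardinal exists, which was left open in \cite{BRZ11}.

Several ideas are borrowed. Indexing the chain by a $\le_\LL$-scale, and deducing properness from the failure of the Menger property, is the plan of \cite{BRZ11}. The use of balanced points to move neighborhoods across a product comes from \cite{BRZ10}, and Lemma~\ref{iterates} is our elementary substitute for the theorem on semi-direct products in \cite[\S3]{BRZ10}. The sets $K_f$ are analogues of the sets of permutations of bounded growth in \cite{To98}.

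\section{Proofs}

Fix an ultrafilter $\LL$ coherent to no $Q$-point. We shall use only that $\phi(\LL)$ is not a $Q$-point for any monotone surjection $\phi$. This holds because $\phi(\LL)$ is coherent to $\LL$.\footnote{This is standard. Split $\w$ into consecutive finite intervals $J_i$ with $\phi(J_i)\subset J_{i-1}\cup J_i$, where $J_{-1}=\emptyset$. The union of the $J_i$ with $i$ of a suitable parity is in $\LL$. On this union $\theta\circ\phi=\theta$, where $\theta$ is the monotone surjection whose fibers are the sets $J_{i-1}\cup J_i$ with $i$ of that parity.}

Let $\M$ be the set of nondecreasing $f\in\w^\w$ such that $f(n)>n$ for all $n$. For $k\ge1$ we denote by $f^k$ the $k$-th iterate of $f$. The set $\M$ is closed under iterates and finite maxima, and $f^k\le g^l$ whenever $f\le g$ in $\M$ and $k\le l$. Powers of sets are always Cartesian.

\begin{lemma}\label{iterates}
For every $b\in\w^\w$ there is $h\in\w^\w$ such that $f^k\le_\LL h$ for all $k\ge1$ and all $f\in\M$ with $f\le_\LL b$.
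\end{lemma}

\begin{proof}
Split $\w$ into consecutive finite intervals $I_0,I_1,\dots$ so that $b(n)<\min I_{i+2}$ for $n\in I_i$. The image of $\LL$ under the map sending $I_i$ to $i$ is not a $Q$-point. Hence the intervals can be grouped into consecutive finite \emph{blocks} so that every member of $\LL$ meets two intervals of some block. Let $h(n)$ be the largest element of the block containing $n$.

Suppose that $f$ and $k$ form a counterexample. Then
\[
A=\{n: f(n)\le b(n)\text{ and }f^k(n)>h(n)\}\in\LL .
\]
If $A$ met $2k+1$ intervals of one block, then every second one of them would give points $a_0<\dots<a_k$ of $A$ in this block with $f(a_i)\le b(a_i)<a_{i+1}$ for $i<k$. By monotonicity $f^k(a_0)\le a_k\le h(a_0)$, contrary to $a_0\in A$. So $A$ is the union of $2k$ sets, each of which meets at most one interval of every block. One of these sets belongs to $\LL$, a contradiction.
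\end{proof}

\begin{lemma}\label{growth}
Let $X$ be an $\w$-bounded balanced topological monoid and $\la W_n:n\in\w\ra$ a sequence of neighborhoods of $1$. There are finite subsets $E_0\subset E_1\subset\cdots$ of $X$ and sets $K_f\subset X$, $f\in\M$, such that:
\begin{enumerate}
\item $1\in K_f\subset K_g$ whenever $f\le g$;
\item $K_f\subset E_{f(n)}W_n\cap W_nE_{f(n)}$ for all $n$;
\item every totally bounded set lies in some $K_f$;
\item $K_fK_f\subset K_{f^5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $B_L$ is a submonoid, since $Wx\subset xV$ and $Vy\subset yU$ give $Wxy\subset xyU$. For each $U$ there is a countable $C\subset B_L$ with $X=CU$. Indeed, take $V$ with $VV\subset U$, a countable $C'$ with $X=C'V$, and a countable $C\subset B_L$ with $C'\subset CV$. The symmetric statements hold for $B_R$.

Start with $U_0=W_0$ and $C_{-1}=D_{-1}=\{1\}$. Given $U_n$, choose $c_{n,j}\in B_L$ and $d_{n,j}\in B_R$ with $X=\bigcup_{j\in\w}c_{n,j}U_n=\bigcup_{j\in\w}U_nd_{n,j}$, and put
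\[
C_n=C_{n-1}C_{n-1}\cup\{c_{i,j}:i,j\le n\},\quad
D_n=D_{n-1}D_{n-1}\cup\{d_{i,j}:i,j\le n\}.
\]
These are finite subsets of $B_L$ and $B_R$, so there is a neighborhood $U_{n+1}\subset W_{n+1}$ with
\[
U_{n+1}U_{n+1}\subset U_n,\qquad U_{n+1}C_n\subset C_nU_n,\qquad D_nU_{n+1}\subset U_nD_n .
\]
The sets $U_n$ decrease, while $C_n$ and $D_n$ increase. Let $E_n=C_n\cup D_n$ and
\[
K_f=\bigcap_{n\in\w}\big(C_{f(n)}U_n\cap U_nD_{f(n)}\big).
\]
Items (1) and (2) are clear. A finite set $F$ lies in $C_mU_{n+1}\cap U_{n+1}D_m$ once $m$ is large enough, and therefore
\begin{equation}\tag{$*$}
FU_{n+1}\cap U_{n+1}F\subset C_mU_n\cap U_nD_m\quad\text{for all sufficiently large }m.
\end{equation}
This gives (3). To check (4), fix $n$ and put $m=f(n+1)$, $p=f(m+1)$. Then $n<m<p<f^5(n)$ and
\begin{align*}
K_fK_f&\subset C_pU_{m+1}\cdot C_mU_{n+1}\subset C_pC_mU_mU_{n+1}\subset C_{p+1}U_n,\\
K_fK_f&\subset U_{n+1}D_m\cdot U_{m+1}D_p\subset U_{n+1}U_mD_mD_p\subset U_nD_{p+1}.\qedhere
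\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monoid}]
Choose $d$ and neighborhoods $W_n$ of $1$ in $X$ such that the sequence $\la W_n^d:n\in\w\ra$ witnesses that $X^d$ is not Menger, and apply Lemma~\ref{growth}. Take a $\le_\LL$-increasing cofinal sequence $\la b_\alpha:\alpha<\mathfrak b(\LL)\ra$ in $\M$ and set
\[
X_\alpha=\bigcup\{K_{f^k}: k\ge1,\ f\in\M,\ f\le_\LL b_\alpha\}.
\]
These sets increase with $\alpha$. The condition $f\le_\LL b_\alpha$ is preserved by finite maxima, so the union is directed by (1). Hence $X_\alpha$ is a submonoid by (4).

By (3), a $\sigma$-bounded set $H$ is contained in $\bigcup_{i\in\w}K_{f_i}$ for some $f_i\in\M$. If $b_\alpha$ is a $\le_\LL$-bound for the function $n\mapsto\max_{i\le n}f_i(n)$, then $H\subset X_\alpha$. In particular, the chain absorbs singletons and so covers $X$.

Finally, fix $\alpha$, let $h$ be given by Lemma~\ref{iterates} for $b=b_\alpha$, and put $F_n=E_{h(n)}$. By (2), for every $x\in X_\alpha$ we have $\{n:x\in F_nW_n\cap W_nF_n\}\in\LL$. Any $d$ members of $\LL$ have a common point, so
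\[
X_\alpha^d\subset\bigcup_{n\in\w}\big(F_n^dW_n^d\cap W_n^dF_n^d\big)\ne X^d .
\]
Thus $X_\alpha\neq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
In a topological group $B_L=B_R=G$, so Theorem~\ref{monoid} provides a chain of proper submonoids $X_\alpha$. The sets $G_\alpha=X_\alpha\cap X_\alpha^{-1}$ form a chain of proper subgroups. If $H$ is $\sigma$-bounded, then so is $H\cup H^{-1}$. The latter set lies in some $X_\alpha$, and then $H\subset G_\alpha$. In particular, $G=\bigcup_\alpha G_\alpha$.
\end{proof}

This completes the proof of both theorems. In \cite{BRZ11} the corollary is deduced from them with the help of further results on selection principles, among them a theorem of Sakai \cite{Sa06}. We use instead the classical pruning argument from Hurewicz-type dichotomies, cf.\ \cite{Ke77}.

\begin{proof}[Proof of Corollary~\ref{analytic}]
Let $\pi:\w^\w\to G$ be a continuous surjection. The group $G$ is Lindel\"of and hence $\w$-bounded, so it suffices to show that $G^2$ is not Menger. For $s\in\w^{<\w}$ put $P_s=\{\pi(z):s\subset z\}$. Let $T$ consist of those $s$ for which $P_s$ is not $\sigma$-bounded. Then $\emptyset\in T$ and $Z=\bigcup_{s\notin T}P_s$ is $\sigma$-bounded, so $P_s\setminus Z$ is not totally bounded for $s\in T$. Fix a bijection $\nu:\w^{<\w}\to\w$ with $\nu(\emptyset)=0$, and choose decreasing neighborhoods $W_n$ such that
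\[
P_s\setminus Z\not\subset FW_{\nu(s)}W_{\nu(s)}\cap W_{\nu(s)}W_{\nu(s)}F
\quad\text{for all $s\in T$ and finite $F\subset G$.}
\]

Given finite sets $F_n\subset G$, let $A_n$ be the closure of $F_nW_n\cap W_nF_n$. We shall find two points which do not lie in the same $A_n$. Note that $A_n\subset F_nW_nW_n\cap W_nW_nF_n$. So for $s\in T$ and $m\in\w$ there is $z\supset s$ with $\pi(z)\notin Z\cup\bigcup_{\nu(s)\le n\le m}A_n$. All initial segments of $z$ belong to $T$. By continuity, $s$ has a proper extension $t\in T$ such that $P_t$ misses $A_n$ whenever $\nu(s)\le n\le m$.

Starting with $s_0=s_1=\emptyset$, choose $s_{i+2}\supsetneq s_i$ in $T$ so that $P_{s_{i+2}}$ misses $A_n$ whenever $\nu(s_i)\le n\le\nu(s_{i+1})$. Since $\nu(s_0)=0$ and $\nu(s_i)\to\infty$, every $n$ satisfies these inequalities for some $i$. Therefore no $A_n$ contains both $\pi(\bigcup_is_{2i})$ and $\pi(\bigcup_is_{2i+1})$. Each finite subset of $G^2$ lies in the square of a finite set, so $\la W_n^2:n\in\w\ra$ witnesses that $G^2$ is not Menger.
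\end{proof}

\section{Appendix}

The two facts below are not needed for the proofs above. They show that no generality has been lost in comparison with \cite{BRZ11}.

Propositions~2.5 and 2.6 of \cite{BRZ11} are technical refinements of the two theorems, in which the chain absorbs more sets. For a filter $\F$, a set $H\subset X$ is \emph{$[\F]$-Menger} if for each sequence $\la V_j:j\in\w\ra$ there are finite sets $F_j\subset X$ and a monotone surjection $\phi$ such that
\[
A_x=\{\phi(j):x\in F_jV_j\cap V_jF_j\}\in\F\quad\text{for all }x\in H .
\]

\begin{proposition}
The chains $\la X_\alpha\ra$ and $\la G_\alpha\ra$ of Section~2 absorb every $[\F]$-Menger set, for every filter $\F\subset\LL$.
\end{proposition}

\begin{proof}
Let $H$ be such a set, and apply the definition to $V_j=U_{j+1}$. Since $\phi$ is finite-to-one, $(*)$ yields $b\in\M$ with
\[
F_jV_j\cap V_jF_j\subset C_{b(\phi(j))}U_j\cap U_jD_{b(\phi(j))}\quad\text{for all }j.
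\]
For $x\in H$ define $f\in\M$ by $f(n)=b(\min\{a\in A_x:a\ge n\})$. For each $n$ we have $f(n)=b(\phi(j))$, where $j\ge\phi(j)\ge n$ and $x\in F_jV_j\cap V_jF_j$. As $U_j\subset U_n$, it follows that $x\in K_f$. Moreover, $f=b$ on $A_x\in\LL$. Hence $H\subset X_\alpha$ whenever $b\le_\LL b_\alpha$. In a group the set $H^{-1}$ is $[\F]$-Menger as well, so $H\subset G_\alpha$ for large $\alpha$.
\end{proof}

We always have $\mathfrak b(\LL)\le\mathfrak c$, and ultrafilters coherent to no $Q$-point exist in ZFC \cite[Proposition~1.7]{BRZ11}. The next example therefore shows that $\w$-boundedness of monoids has to be understood in the two-sided sense, both here and in \cite[Theorem~1.2]{BRZ11}.

\begin{proposition}\label{example}
There is a metrizable balanced non-Menger monoid $X$ such that for each $U$ we have $X=cU$ for some $c\in X$, but no increasing chain of proper submonoids of length at most $\mathfrak c$ absorbs all countable subsets of $X$.
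\end{proposition}

\begin{proof}
We describe the opposite monoid $Y$ of $X$. Let $\Omega=\mathfrak c\times\w$ and $\Omega_n=\mathfrak c\times n$. For $p,q\ge1$, say that $x:\Omega\to\Omega$ has \emph{type} $(p,q)$ if $x(\Omega_p)\subset\Omega_q$ and $x(\xi,p+j)=(\xi,q+j)$ for all $\xi,j$. Such a map also has type $(p+1,q+1)$, so the maps having a type form a monoid $Y$ under composition. Let the $n$-th basic neighborhood of $x$ consist of the members of $Y$ that agree with $x$ on $\Omega_n$, and denote it by $U_n$ for $x=1$. This makes $Y$ a metrizable topological monoid. It is not Menger, since the members of $cU_1$ agree on $\Omega_1$, and so countably many such sets cannot cover $Y$.

Let $x*_ny\in Y$ agree with $x$ on $\Omega_n$ and with $y$ elsewhere. Put $s(\xi,j)=(\xi,j+1)$ and $t(\xi,j)=(\xi,\max\{j-1,0\})$. The identity $x=(1*_n(xt^n))s^n$ shows that $Y=U_ns^n$ and $s^nU_m\subset U_ms^n$ for all $m,n$. Thus $Y=U_nB_R$. Given $x$ and $n$, the map $\ell=x*_nt^n$ satisfies $\ell s^n=1$. Hence every $y$ agreeing with $\ell$ on $\Omega_m$ equals $\ell(1*_m(s^ny))\in\ell U_m$. It follows that $x\in\ell U_n$ and that each $\ell U_m$ is a neighborhood of $\ell$, whence $\ell\in B_L$ by continuity. So $Y$ is balanced.

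Suppose that a chain $\la Y_\alpha:\alpha<\lambda\ra$ of proper submonoids, $\lambda\le\mathfrak c$, absorbs all countable sets. Let $S$ be the set of maps of type $(1,1)$, and for each $p\geq 1$ fix a bijection $e_p$ of type $(p,1)$. If $x$ has type $(p,q)$, then $e_qxe_p^{-1}\in S$. Thus $Y$ is generated by $S$ and a countable set, so no $Y_\alpha$ contains $S$. We finish with a standard diagonalization. Choose injections $i_\alpha\in S$, $\alpha<\lambda$, with the sets $i_\alpha(\Omega_1)$ pairwise disjoint. Choose also $\beta(\alpha)\ge\alpha$ with $i_\alpha\in Y_{\beta(\alpha)}$, and $x_\alpha\in S\setminus Y_{\beta(\alpha)}$. There is $x\in S$ such that $xi_\alpha=x_\alpha$ for all $\alpha$. Taking $\alpha$ with $x\in Y_\alpha$, we get $x_\alpha\in Y_{\beta(\alpha)}$, a contradiction.
\end{proof}

\end{document}
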